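\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\seg}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title{Least gradient problem on annuli via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Dweik and G\'orny for the least gradient problem on a planar annulus, without optimal transport theory. The coarea formula cuts a minimal flow into levels, each level involves only finitely many boundary points, and a single comparison identifies the flow. This gives an explicit formula for the solution, as well as uniqueness for discontinuous data. The $W^{1,p}$ estimates then follow from one change of variables.
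\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $T$ be the trace operator on $BV(\Omega)$. The least gradient problem with boundary datum $g$ is
\begin{equation}\label{LG}
\min\bigg\{\int_\Omega|Du| \,:\, u\in BV(\Omega),\ Tu=g\bigg\}.
\end{equation}
Sternberg, Williams and Ziemer \cite{SWZ} solved it for continuous $g$ and strictly convex $\Omega$ by building the level sets of $u$ one at a time. On other domains a relaxed problem is still solvable \cite{MRS}, but the trace is attained only under conditions on $g$; see \cite{RS} for convex polygons and \cite{GM} for a general account.

G\'orny, Rybka and Sabra \cite{GRS} observed that rotating $Du$ by a right angle links \eqref{LG} to Beckmann's problem
\begin{equation}\label{B}
\min\big\{|v|(\overline\Omega) \,:\, v\in\mathcal M(\overline\Omega;\R^2),\ \nabla\cdot v=f\big\},
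\end{equation}
where $f=\partial_\tau g$ is the tangential derivative of $g$. Dweik and Santambrogio \cite{DS} passed from \eqref{B} to the Monge--Kantorovich problem and obtained $W^{1,p}$ bounds on uniformly convex domains. On an annulus, $f$ determines $g$ only up to a constant on each boundary curve, and the counterpart of \eqref{B} is
\begin{equation}\label{S}
\min\bigg\{\int_\Omega|Du| \,:\, u\in BV(\Omega),\ \partial_\tau(Tu)=f\bigg\}.
\end{equation}

The main result of Dweik and G\'orny \cite[Theorems 4.4 and 4.5]{DG} concerns data on an annulus that satisfy four admissibility conditions (H1)--(H4), recalled in Section \ref{sec4}. It states that \eqref{B} has a solution with no mass on $\partial\Omega$, that \eqref{S} has a solution, and that \eqref{LG} has a solution once $g$ is shifted by suitable constants. Uniqueness is obtained when $f^+$ has no atoms. Under a fifth condition they also prove $W^{1,p}$ estimates \cite[Theorem 5.1 and Corollary 5.2]{DG}.

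Their proof rests on Kantorovich duality, on a study of transport rays showing that the optimal plan is induced by a map, and on the theorem that every minimal flow comes from an optimal plan \cite[Theorem 4.13]{San}. Their estimates use an approximation by atomic measures and the main result of \cite{DS}. The later work known to us follows the same route through optimal transport \cite{Gor,DRS}. The closest is that of Dweik, Rybka and Sabra \cite{DRS}, who construct the transport map between arcs of monotonicity for continuous data on simply connected domains, under a cyclical monotonicity condition.

In this paper, we prove these theorems of \cite{DG} with none of those tools. A solution $v$ of \eqref{B} exists by compactness. In Section \ref{sec3}, we write it as an integral of flows $v_s$, one for each level $s$ of its stream function. The datum is monotone on each arc of the decomposition in (H2), so $v_s$ has at most one source or sink on each arc. In Section \ref{sec4}, we bound the mass of such a flow from below. The integral of this bound is at least the mass of an obvious competitor, so almost every $v_s$ is a case of equality and consists of segments. This gives existence, uniqueness and a formula at once, whether or not $f$ has atoms. Section \ref{sec5} derives the $W^{1,p}$ estimates from the formula, and Section \ref{sec6} discusses the scope of the argument.

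Several ingredients are borrowed. The rotation comes from \cite{GRS}. Cutting a minimizer into levels goes back to \cite{BDG}, and here it is an elementary planar substitute for Smirnov's decomposition \cite{Smi}. Lipschitz test functions and the coarea formula were applied to connections between finitely many points in \cite{BCL} and \cite{ABL}, respectively. The envelopes in Lemma \ref{lem:finite} are the extremal Lipschitz extensions of \cite{McS}, whose contact set locates the transport in \cite{EG}. The exchange of endpoints behind Lemma \ref{lem:const} is that of \cite[Lemma 4.2]{DG}, and the Jacobian in Section \ref{sec5} is a two-sided form of those in \cite{DS,DG}. What we believe to be new is the level-by-level comparison in the proof of Theorem \ref{thm:B}.

\section{Preliminaries}

\begin{definition}
An \emph{annulus} is a set $\Omega=\Omega_+\setminus\overline{\Omega_-}$, where $\Omega_-\subset\subset\Omega_+$ are bounded, open, strictly convex subsets of $\R^2$.
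\end{definition}

Until Section \ref{sec6}, $\Omega$ is an annulus. We write $R$ for the rotation by $\pi/2$, $\nu$ for the outer normal of $\Omega$, and $\tau=R\nu$. Thus $\tau$ runs counterclockwise on $\partial\Omega_+$ and clockwise on $\partial\Omega_-$. The length measure on $\partial\Omega$ is denoted by $\Hone_{\partial\Omega}$.

A \emph{flow} is a finite $\R^2$-valued measure $v$ with compact support, and its \emph{mass} is $\|v\|=|v|(\R^2)$. Divergences are taken in the sense of distributions on $\R^2$. We denote by $\seg xy$ the length measure on $[x,y]$ multiplied by the unit vector pointing from $x$ to $y$. Then
\[
\|\seg xy\|=|x-y|,\qquad \nabla\cdot\seg xy=\delta_x-\delta_y .
\]

We use the following textbook facts; see \cite[Theorems 3.40 and 3.87, Corollary 3.89]{AFP} for the first two.

\begin{enumerate}
\item[(F1)] \emph{Coarea formula.} If $w\in BV(\Omega)$, then $Dw=\int_\R D\chi_{\{w>s\}}\dd s$ and $|Dw|=\int_\R|D\chi_{\{w>s\}}|\dd s$. The same holds for $BV$ functions on the curves $\partial\Omega_\pm$.
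\item[(F2)] \emph{Traces.} If $w\in BV(\Omega)$, then $r^{-2}\int_{\Omega\cap B(x,r)}|w-Tw(x)|\to0$ as $r\to0$ for $\Hone$-a.e.\ $x\in\partial\Omega$. In particular, $T\chi_{\{w>s\}}=\chi_{\{Tw>s\}}$ for a.e.\ $s$. If $w$ is extended by a function $\kappa$ which is constant on each component of $\R^2\setminus\overline\Omega$, the extension has derivative $Dw+(\kappa-Tw)\,\nu\,\Hone_{\partial\Omega}$.
\item[(F3)] \emph{Poincar\'e lemma.} The divergence-free flows are exactly the flows of the form $R\,DW$ with $W\in BV_{\mathrm{loc}}(\R^2)$. This follows from the smooth case by mollification and $BV$ compactness.
\end{enumerate}

\section{On flows and their level sets}\label{sec3}

For $w\in BV(\Omega)$ and $h\in BV(\partial\Omega)$, define the flow
\[
V(w,h)=R\,Dw+(h-Tw)\,\tau\,\Hone_{\partial\Omega}.
\]
By (F2), it equals $R\,D(w\chi_\Omega)+h\,\tau\,\Hone_{\partial\Omega}$. The first term is divergence-free, so an integration by parts along $\partial\Omega$ gives
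\begin{equation}\label{divV}
\nabla\cdot V(w,h)=\partial_\tau h .
\end{equation}
Every competitor in \eqref{B} is of this form.

\begin{proposition}\label{prop:slice}
Let $g\in BV(\partial\Omega)$ and $f=\partial_\tau g$, and let $v$ be admissible in \eqref{B}. Then $v=V(w,h)$ for some $w\in BV(\Omega)$ and some $h$ such that $h-g$ is constant on each of the curves $\partial\Omega_\pm$. Moreover, the flows $v_s=V(\chi_{\{w>s\}},\chi_{\{h>s\}})$, defined for a.e.\ $s$, satisfy
\begin{equation}\label{slice}
v=\int_\R v_s\dd s,\qquad \|v\|=\int_\R\|v_s\|\dd s,\qquad \nabla\cdot v_s=\partial_\tau\chi_{\{h>s\}} .
\end{equation}
\end{proposition}

\begin{proof}
The flow $v-g\,\tau\,\Hone_{\partial\Omega}$ is divergence-free in the whole plane, so by (F3) it equals $R\,DW$. Since it is supported in $\overline\Omega$, the restriction $\kappa$ of $W$ to $\R^2\setminus\overline\Omega$ is locally constant. By (F2), $v=V(w,h)$ with $w=W|_\Omega$ and $h=g+\kappa$.

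Inside $\Omega$, the first two identities in \eqref{slice} are (F1). On $\partial\Omega$, they follow from (F2) and the formula $h-Tw=\int_\R(\chi_{\{h>s\}}-\chi_{\{Tw>s\}})\dd s$, whose integrand does not change sign as $s$ varies. The third identity is \eqref{divV}.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec4}

We begin with the admissibility conditions. An \emph{arc} is a connected subset of $\partial\Omega$; it may be a single point and need not contain its endpoints. We set $d_M(X,Y)=\sup\{|x-y|:x\in X,\ y\in Y\}$.

\begin{enumerate}
\item[(H1)] $g\in BV(\partial\Omega)$. We write $f=\partial_\tau g$.
\item[(H2)] The measure $f$ is concentrated on an at most countable family of disjoint arcs $A_1,B_1,A_2,B_2,\dots$, with $f\ge0$ on $A_i$, $f\le0$ on $B_i$, and $f(A_i)=-f(B_i)=m_i>0$. In each pair $(A_i,B_i)$, at least one arc lies on $\partial\Omega_+$.
\item[(H3)] $[x,y]\subset\overline\Omega$ for all $x\in A_i$ and $y\in B_i$.
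\item[(H4)] Let $A=\bigcup_iA_i$ and $B=\bigcup_iB_i$. If there is more than one pair, then for every $j$
\[
d_M(A_j,B_j)+d_M(A\setminus A_j,B\setminus B_j)<\dist(A_j,B\setminus B_j)+\dist(B_j,A\setminus A_j).
\]
\end{enumerate}

These are the conditions of \cite[Section 4]{DG} in a uniform notation. There the pairs are called $(\chi_i^+,\chi_i^-)$, $(\Gamma_i^-,\Gamma_i^+)$ and $(F_i^{++},F_i^{+-})$, and $A$, $B$ are called $\Lambda^+$, $\Lambda^-$. We count a jump at a common endpoint of two arcs in only one of them, and we discard pairs without mass; this preserves (H3) and (H4). The flat parts required between the arcs in \cite{DG} will not be needed.

The conditions (H1)--(H4) are assumed from now on. Put $d_i=d_M(A_i,B_i)$ and $r_{ij}=\dist(A_i,B_j)$. The next lemma is the only place where (H4) is used.

\begin{lemma}\label{lem:const}
There is a bounded family of numbers $c_i$ such that
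\begin{equation}\label{const}
c_i+d_i-c_j<r_{ij}\qquad\text{whenever } i\ne j.
\end{equation}
Consequently, for $i\neq j$, a segment from $A_i$ to $B_i$ never meets a segment from $A_j$ to $B_j$.
\end{lemma}

\begin{proof}
We may assume that there is more than one pair. By (H4), for each $j$ there is $\varepsilon_j>0$ with
\begin{equation}\label{H4}
d_j+d_M(A_i,B_k)+\varepsilon_j<r_{ij}+r_{jk}\qquad\text{for all } i,k\ne j.
\end{equation}
Take $c_1=\varepsilon_1$ and $c_i=r_{i1}-d_i$ for $i\ne1$. For $j=1$, inequality \eqref{const} reads $r_{i1}-\varepsilon_1<r_{i1}$. For $j\ne1$, it reads $c_i+d_i+d_j<r_{ij}+r_{j1}$. If $i\ne1$, this follows from \eqref{H4} with $k=1$, because $c_i+d_i=r_{i1}\le d_M(A_i,B_1)$. If $i=1$, it is \eqref{H4} with $(j,1,j)$ in place of $(i,j,k)$.

Finally, if two segments as in the statement met, the triangle inequality at the common point would give $r_{ij}+r_{ji}\le d_i+d_j$. This contradicts the sum of \eqref{const} for $(i,j)$ and for $(j,i)$.
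\end{proof}

Next, we treat a single level.

\begin{lemma}\label{lem:finite}
Let $P$ and $Q$ be finite sets of indices, let $x_i\in A_i$ for $i\in P$, and let $y_j\in B_j$ for $j\in Q$. Put $L_i=|x_i-y_i|$ for $i\in P\cap Q$ and $L_i=d_i$ for $i\in P\setminus Q$. If $v$ is a flow with $\nabla\cdot v=\sum_{i\in P}\delta_{x_i}-\sum_{j\in Q}\delta_{y_j}$, then
\begin{equation}\label{lower}
\|v\|\ge\sum_{i\in P}(c_i+L_i)-\sum_{j\in Q}c_j .
\end{equation}
If equality holds, then $P=Q$ and $v=\sum_{i\in P}\seg{x_i}{y_i}$.
\end{lemma}

\begin{proof}
The sets $P$ and $Q$ have the same cardinality, since $\nabla\cdot v$ has integral zero, and we may assume that they are nonempty. Let $S=\bigcup_{i\in P\cap Q}[x_i,y_i]$ and
\[
\psi_-(z)=\max_{i\in P}\big(c_i+L_i-|z-x_i|\big),\qquad
\psi_+(z)=\min_{j\in Q}\big(c_j+|z-y_j|\big).
\]
We have $c_i+L_i-c_j\le|x_i-z|+|z-y_j|$ for all $z$. For $i\ne j$ this inequality is strict by \eqref{const}, and for $i=j$ it is strict unless $z\in[x_i,y_i]$. Hence $\psi_-\le\psi_+$ everywhere, and $\psi_-<\psi_+$ outside $S$.

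Fix $z\notin S$ and a number $t$ with $\psi_-(z)<t<\psi_+(z)$. The function $\psi=\max\{\psi_-,\min\{t,\psi_+\}\}$ is $1$-Lipschitz, lies between $\psi_-$ and $\psi_+$, and is constant near $z$. Its mollifications $\psi_\varepsilon$ are, for small $\varepsilon$, constant on a fixed disc $U$ centred at $z$. Therefore
\[
\sum_{i\in P}(c_i+L_i)-\sum_{j\in Q}c_j
\le\sum_{i\in P}\psi(x_i)-\sum_{j\in Q}\psi(y_j)
=-\lim_{\varepsilon\to0}\int\nabla\psi_\varepsilon\cdot\mathrm{d}v
\le\|v\|-|v|(U).
\]
This proves \eqref{lower}. It also shows that, in case of equality, $v$ is supported in $S$.

In that case every $x_i$ lies in $S$. By Lemma \ref{lem:const}, $x_i$ cannot lie on $[x_j,y_j]$ with $j\ne i$, so $i\in Q$. Thus $P=Q$. The flow $v-\sum_i\seg{x_i}{y_i}$ is divergence-free and supported in $S$, so it equals $R\,DW$ with $W$ locally constant outside $S$. As $S$ is a finite union of disjoint segments, its complement is connected and has full measure. Hence $DW=0$.
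\end{proof}

We now parametrize the arcs by mass. Traverse $A_i$ in the direction $\tau$ and $B_i$ in the direction $-\tau$, so that $g$ is nondecreasing along both. For $0<t<m_i$, let $\alpha_i(t)\in A_i$ and $\beta_i(t)\in B_i$ be the first points at which the $|f|$-mass accumulated along the arc is at least $t$. These maps depend only on $f$, and they carry the Lebesgue measure on $(0,m_i)$ to the restrictions of $|f|$ to $A_i$ and to $B_i$.

Let $h$ be any function with $\partial_\tau h=f$. Across $A_i$ it rises through an interval $I_i=(s_i,s_i+m_i)$, and across $B_i$ through an interval $J_i=(s_i',s_i'+m_i)$. Here a jump is counted when it occurs at a point of the arc. Put
\[
a_i(s)=\alpha_i(s-s_i)\quad\text{for } s\in I_i,\qquad b_i(s)=\beta_i(s-s_i')\quad\text{for } s\in J_i .
\]
For all but countably many $s$, these are the points where $h$ crosses the level $s$ on the two arcs. For a.e.\ $s$, we have
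\begin{equation}\label{atoms}
\partial_\tau\chi_{\{h>s\}}=\sum_{i:\,s\in I_i}\delta_{a_i(s)}-\sum_{j:\,s\in J_j}\delta_{b_j(s)},
\end{equation}
and the sums are finite. Indeed, each term on the right is a jump of $\chi_{\{h>s\}}$. The integral in $s$ of the number of terms is $2\sum_im_i=|f|(\partial\Omega)$, and by (F1) this is also the integral of the total number of jumps.

\begin{theorem}\label{thm:B}
Under {\rm(H1)--(H4)}, problem \eqref{B} has exactly one solution, namely
\begin{equation}\label{formula}
v=\sum_i\int_0^{m_i}\seg{\alpha_i(t)}{\beta_i(t)}\dd t .
\end{equation}
It satisfies $|v|(\partial\Omega)=0$.
\end{theorem}

\begin{proof}
The admissible set contains $g\,\tau\,\Hone_{\partial\Omega}$ and is weakly-$*$ closed, so \eqref{B} has a solution. Let $v$ be any solution, and take $w$, $h$ and $v_s$ from Proposition \ref{prop:slice}. By \eqref{atoms}, Lemma \ref{lem:finite} applies to a.e.\ $v_s$, with $P=\{i:s\in I_i\}$ and $Q=\{j:s\in J_j\}$. We integrate \eqref{lower} in $s$. All sums converge absolutely because $\sum_im_i<\infty$, and the constants $c_i$ cancel because $|I_i|=|J_i|$. This leaves
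\begin{equation}\label{M}
\|v\|=\int_\R\|v_s\|\dd s\ \ge\ M:=\sum_i\bigg(\int_{I_i\cap J_i}|a_i(s)-b_i(s)|\dd s+d_i\,|I_i\setminus J_i|\bigg).
\end{equation}

To build a competitor, note that $I_i\setminus J_i$ and $J_i\setminus I_i$ are intervals of equal length. Let $\theta_i:I_i\to J_i$ be the identity on $I_i\cap J_i$ and the translation from the first of these intervals to the second (up to endpoints). Set
\[
v'=\sum_i\int_{I_i}\seg{a_i(s)}{b_i(\theta_i(s))}\dd s .
\]
This flow is supported in $\overline\Omega$ by (H3), and $\nabla\cdot v'=f$ because each $\theta_i$ preserves Lebesgue measure. Moreover $\|v'\|\le M$, since a segment from $A_i$ to $B_i$ has length at most $d_i$.

By the minimality of $v$, equality holds in \eqref{M}, and hence in \eqref{lower} for a.e.\ $s$. Lemma \ref{lem:finite} now gives
\begin{equation}\label{levels}
I_i=J_i\ \text{ for every } i,\qquad v_s=\sum_{i:\,s\in I_i}\seg{a_i(s)}{b_i(s)}\ \text{ for a.e. } s.
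\end{equation}
Integrating in $s$, we obtain \eqref{formula}. The right-hand side of \eqref{formula} depends only on $f$, so the solution is unique. By strict convexity, a segment meets $\partial\Omega$ in finitely many points, so $|v|(\partial\Omega)=0$.
\end{proof}

\begin{theorem}\label{thm:LG}
Under {\rm(H1)--(H4)}, problem \eqref{S} has a solution $u$, unique up to an additive constant, and $R\,Du$ is the flow \eqref{formula}. The function $\widetilde g=Tu$ differs from $g$ by a constant on each of the curves $\partial\Omega_\pm$, and $u$ is the only solution of \eqref{LG} with datum $\widetilde g$.
\end{theorem}

\begin{proof}
Write the solution of \eqref{B} as $v=V(u,\widetilde g)$, using Proposition \ref{prop:slice}. Since $|v|(\partial\Omega)=0$, we have $Tu=\widetilde g$ and $v=R\,Du$. If $u'$ is admissible in \eqref{S}, then $R\,Du'=V(u',Tu')$ is admissible in \eqref{B} by \eqref{divV}. Hence $\int_\Omega|Du'|\ge\int_\Omega|Du|$. Equality forces $Du'=Du$ by Theorem \ref{thm:B}, so that $u'-u$ is constant. If in addition $Tu'=\widetilde g$, this constant is zero.
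\end{proof}

\begin{remark}
By \eqref{levels}, $\widetilde g$ rises through the same interval on $A_i$ as on $B_i$. Thus any one pair that joins the two boundary curves determines the relative shift. In \cite[Proposition 4.6]{DG}, the shift is identified when the data on the two curves have equal total variation.
\end{remark}

\section{$W^{1,p}$ estimates for the solution}\label{sec5}

For regularity, we add the transversality condition of \cite[Section 5]{DG}.

\begin{enumerate}
\item[(H5)] There is $\eta>0$ such that $(x-y)\cdot\nu(x)\ge\eta$ whenever $x\in\partial\Omega_-$ and $y\in\partial\Omega_+$ belong to the two arcs of one pair and $\nu(x)$ exists.
\end{enumerate}

We call $\Omega_+$ \emph{uniformly convex} if there is $\rho>0$ such that $\Omega_+\subset B(x-\rho\nu(x),\rho)$ at every $x\in\partial\Omega_+$ where $\nu(x)$ exists. In that case
\begin{equation}\label{uc}
(x-y)\cdot\nu(x)\ge\frac{|x-y|^2}{2\rho}\qquad\text{for all } y\in\overline{\Omega_+}.
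\end{equation}

We use the area formula in the following form \cite[Lemma 5.5.3]{AGS}. Suppose that a Borel map $\Phi$ from an open subset of $\R^2$ to $\R^2$ is differentiable with $\det D\Phi\ne0$ almost everywhere, and is injective outside a null set. Then the image under $\Phi$ of an integrable density $\ell\ge0$ is absolutely continuous, with density $(\ell/|\det D\Phi|)\circ\Phi^{-1}$.

\begin{theorem}
Assume {\rm(H1)--(H5)} and $g\in W^{1,p}(\partial\Omega)$. Suppose that either
\begin{enumerate}
\item[(a)] every pair has an arc on $\partial\Omega_-$, and $1\le p\le\infty$; or
\item[(b)] $\Omega_+$ is uniformly convex, and $1\le p\le2$.
\end{enumerate}
Then the solution $u$ of \eqref{S} belongs to $W^{1,p}(\Omega)$, and the transport density $|v|=|Du|$ satisfies
\[
\|Du\|_{L^p(\Omega)}\le C\,\|f\|_{L^p(\partial\Omega)}.
\]
\end{theorem}

In the notation of \cite{DG}, case (a) is the one in which every $F_i^+$ is flat.

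\begin{proof}
We use \eqref{levels} with $w=u$ and $h=\widetilde g$. Fix a pair and drop its index. On $I\times(0,1)$, put
\[
\Phi(s,\lambda)=(1-\lambda)\,a(s)+\lambda\,b(s),\qquad \ell(s)=|a(s)-b(s)| .
\]
Let $\sigma$ be the image of $\ell(s)\dd s\dd\lambda$ under $\Phi$. Then $|v|$ is at most the sum of the measures $\sigma$ over all pairs, and these are concentrated on disjoint sets by Lemma \ref{lem:const}. It is therefore enough to prove $\|\sigma\|_{L^p}\le C\|f\|_{L^p(A_i\cup B_i)}$ with $C$ independent of the pair.

1. \emph{The map $\Phi$ is injective outside a null set.} Each segment meets $\partial\Omega$ in finitely many points, so we need only consider images in $\Omega$. Suppose that the segments of two levels $s<s'$ satisfying \eqref{levels} meet at $z\in\Omega$. In a small disc centred at $z$, the sets $\{u>s\}$ and $\{u>s'\}$ are half-discs bounded by these segments. The sets are nested, so the half-discs coincide and the two segments have the same direction. One arc of the pair lies on $\partial\Omega_+$, which a half-line from $z$ meets only once. Hence $a(s)=a(s')$ or $b(s)=b(s')$. This is impossible, because $f$ has no atoms.

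2. \emph{The Jacobian.} At $|f|$-a.e.\ point, $\partial\Omega$ has a tangent and $\widetilde g$ has a finite nonzero derivative $f$. Since $a$ and $b$ are monotone inverses of $\widetilde g$, for a.e.\ $s$ they are differentiable, with $a'=\tau(a)/|f(a)|$ and $b'=-\tau(b)/|f(b)|$. Using $\det(\tau,\xi)=-\xi\cdot\nu$, we find
\[
\det D\Phi=(1-\lambda)\,\frac{(a-b)\cdot\nu(a)}{|f(a)|}+\lambda\,\frac{(b-a)\cdot\nu(b)}{|f(b)|}.
\]
Let $k(s)$ be the smaller of the two numerators. If the pair joins the two boundary curves, then $k\ge\min\{\eta,\dist(\partial\Omega_-,\partial\Omega_+)\}$, by (H5) at the inner end and by the convexity of $\Omega_+$ at the outer end. Otherwise we are in case (b), and $k\ge\ell^2/(2\rho)$ by \eqref{uc}. In particular $k>0$, and the area formula shows that $\sigma$ has a density satisfying
\[
\sigma\circ\Phi\le\frac{\ell}{k}\,\max\{|f(a)|,|f(b)|\}\qquad\text{a.e.}
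\]

3. \emph{Conclusion.} The last inequality settles $p=\infty$ in case (a). For finite $p$, the lower bounds on $k$ give $\ell^pk^{1-p}\le C$; for a pair with both arcs on $\partial\Omega_+$, this is where $p\le2$ is needed. Therefore
\[
\int_\Omega\sigma^p=\int_I\int_0^1(\sigma\circ\Phi)^{p-1}\,\ell\dd\lambda\dd s
\le C\int_I\big(|f(a)|^{p-1}+|f(b)|^{p-1}\big)\dd s
=C\int_{A_i\cup B_i}|f|^p\dd\Hone .\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec6}

We close with two remarks on what the argument uses. The first concerns the extension to other domains raised in \cite[Section 6]{DG}.

\begin{remark}
The proof of \eqref{formula} uses neither convexity, nor the number of boundary curves, nor the last sentence of (H2). Hence, on any bounded connected Lipschitz domain in the plane, (H1)--(H4) without that sentence imply that \eqref{formula} is the only solution of \eqref{B}. If moreover every segment from $A_i$ to $B_i$ meets $\partial\Omega$ in a set of length zero, then Theorem \ref{thm:LG} holds with the same proof, with one constant for each boundary curve.
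\end{remark}

\begin{remark}
Condition (H4) may be replaced throughout by the existence of numbers $c_i$ satisfying \eqref{const}. Like (H4), this is only a sufficient condition, and it involves only the positions of the arcs. We do not claim to recover the results of \cite{DRS}, whose hypotheses are different.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABL} {\sc F. Almgren, W. Browder and E. H. Lieb}, Co-area, liquid crystals, and minimal surfaces, in {\it Partial Differential Equations (Tianjin, 1986)}, Lecture Notes in Math. {\bf 1306}, 1--22, Springer, 1988.

\bibitem{AFP} {\sc L. Ambrosio, N. Fusco and D. Pallara}, {\it Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AGS} {\sc L. Ambrosio, N. Gigli and G. Savar\'e}, {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

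\bibitem{BDG} {\sc E. Bombieri, E. De Giorgi and E. Giusti}, Minimal cones and the Bernstein problem, {\it Invent. Math.} {\bf 7}, 243--268, 1969.

\bibitem{BCL} {\sc H. Brezis, J.-M. Coron and E. H. Lieb}, Harmonic maps with defects, {\it Comm. Math. Phys.} {\bf 107}, 649--705, 1986.

\bibitem{DG} {\sc S. Dweik and W. G\'orny}, Least gradient problem on annuli, {\it Anal. PDE} {\bf 15}, no. 3, 2022. Statement numbers refer to the preprint arXiv:1908.09113 of August 2019.

\bibitem{DRS} {\sc S. Dweik, P. Rybka and A. Sabra}, The non-convex planar least gradient problem, arXiv:2408.13064, 2024.

\bibitem{DS} {\sc S. Dweik and F. Santambrogio}, $L^p$ bounds for boundary-to-boundary transport densities, and $W^{1,p}$ bounds for the BV least gradient problem in 2D, {\it Calc. Var. Partial Differential Equations} {\bf 58}, no. 1, 31, 2019.

\bibitem{EG} {\sc L. C. Evans and W. Gangbo}, Differential equations methods for the Monge--Kantorovich mass transfer problem, {\it Mem. Amer. Math. Soc.} {\bf 137}, no. 653, 1999.

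\bibitem{Gor} {\sc W. G\'orny}, Applications of optimal transport methods in the least gradient problem, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 24}, 1817--1851, 2023.

\bibitem{GM} {\sc W. G\'orny and J. M. Maz\'on}, {\it Functions of Least Gradient}, Monographs in Mathematics, Birkh\"auser, 2024.

\bibitem{GRS} {\sc W. G\'orny, P. Rybka and A. Sabra}, Special cases of the planar least gradient problem, {\it Nonlinear Anal.} {\bf 151}, 66--95, 2017.

\bibitem{MRS} {\sc J. M. Maz\'on, J. D. Rossi and S. Segura de Le\'on}, Functions of least gradient and 1-harmonic functions, {\it Indiana Univ. Math. J.} {\bf 63}, 1067--1084, 2014.

\bibitem{McS} {\sc E. J. McShane}, Extension of range of functions, {\it Bull. Amer. Math. Soc.} {\bf 40}, 837--842, 1934.

\bibitem{RS} {\sc P. Rybka and A. Sabra}, The planar least gradient problem in convex domains, the case of continuous datum, arXiv:1911.08403, 2019.

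\bibitem{San} {\sc F. Santambrogio}, {\it Optimal Transport for Applied Mathematicians}, Birkh\"auser, 2015.

\bibitem{Smi} {\sc S. K. Smirnov}, Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows, {\it St. Petersburg Math. J.} {\bf 5}, 841--867, 1994.

\bibitem{SWZ} {\sc P. Sternberg, G. Williams and W. P. Ziemer}, Existence, uniqueness, and regularity for functions of least gradient, {\it J. Reine Angew. Math.} {\bf 430}, 35--60, 1992.

\end{thebibliography}

\end{document}
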